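\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\BN}{\mathbb N}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BE}{\mathbb E}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\Coef}{\mathsf{Coef}}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\dv}{div}

\title[Multiplicative socle reduction]{Multiplicative socle reduction for higher dimensional partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $y^k_{k+e+1}$ count the higher dimensional partitions with embedding dimension $k$ and $e$ boxes of degree at least $2$. For fixed $e$, Graffeo, Monavari, Moschetti and Ricolfi recover these numbers from the dimensions $k\leqslant 2e$. We prove a sharp multiplicative form of their theorem which uses only the dimensions $k<e/2$. The partitions of size $d$ in all dimensions are then enumerated from those in dimension less than $d/3$, or at most $\lceil d/4\rceil$ if the lengths of the axes are recorded. We also extend socle reduction to every socle degree. For growing $e$ we find a closed asymptotic formula, and show that its threshold of validity is $e=\kappa k^{4/3}\log k$ with $\kappa=0.991\ldots$ explicit. As an application, MacMahon's discrepancy first changes sign at size $(1+o(1))k\log k$.
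\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Overview}
A \emph{partition} in dimension $n$ is a finite subset of $\BN^n$ which is closed under decreasing coordinates. Let $p^n_d$ be the number of those of size $d$. Euler and MacMahon found the series $\sum_dp^n_dt^d$ for $n=2,3$, and no formula is known for larger $n$.

One can instead fix $d$ and let $n$ vary. Atkin, Bratley, Macdonald and McKay \cite{ABMM} observed that, for $d\geqslant1$,
\begin{equation}\label{eq:py}
p^n_d=\sum_{k=0}^{d-1}\binom nk y^k_d,
\end{equation}
where $y^k_d$ counts the partitions of size $d$ in $\BN^k$ containing all $k$ unit vectors. So finitely many dimensions determine all the others, and one would like to use as few as possible. Govindarajan \cite{Gov} showed that the dimensions up to $(d-1)/2$ suffice. Graffeo, Monavari, Moschetti and Ricolfi \cite{GMMR} reduced the problem to \emph{M-partitions}, whose maximal elements all have degree at least $3$. These occur in dimensions up to $3(d-1)/7$. With this \emph{socle reduction} they computed $p^n_d$ for all $n$ and $d\leqslant30$, a range later extended to $32$ (see \cite{Bal}). For fixed $n$, Bal \cite{Bal} has recently given a much faster algorithm, which reaches $d=35$ in $\BN^8$. This makes it all the more useful to lower the dimension.

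\subsection{Refined partition counting: the multiplicative reduction}
\subsubsection{Exact embedding dimension}
The first main result of \cite{GMMR} is the identity\footnote{Statement numbers refer to the arXiv version of \cite{GMMR}.}
\begin{equation}\label{eq:GMMR}
\mathsf Y_e(t)=\sum_{k\geqslant1}y^k_{k+e+1}t^{k-1}=\frac{\mathsf y_e(t)}{(1-t)^{2e+1}},\qquad \deg\mathsf y_e\leqslant 2e-1,
\end{equation}
for $e\geqslant1$, where $\mathsf y_e$ is computed from the dimensions $k\leqslant2e$ \cite[Thm.~3.4]{GMMR}. Govindarajan's transform computes it from the dimensions $k\leqslant e$, using the smaller values of $e$ as well. Set
\[
\mathsf F_k(t)=\sum_{e\geqslant0}y^k_{k+e+1}t^e .
\]
Then \eqref{eq:GMMR} says that the $j$-th finite difference of $\mathsf F_0,\mathsf F_1,\ldots$ vanishes to order $\lceil j/2\rceil$ at $t=0$. We take differences of the logarithms instead, setting
\begin{equation}\label{eq:FG}
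\mathsf G_j=\sum_{i=0}^j(-1)^{j-i}\binom ji\log\mathsf F_i,\qquad\text{so that}\qquad \mathsf F_k=\exp\sum_{j\geqslant1}\binom kj\mathsf G_j .
\end{equation}
The order of vanishing becomes about four times larger.

\begin{thm}\label{thm:A}
We have $\mathsf G_3=O(t^4)$, and $\mathsf G_j=O(t^{2j-1})$ for $j\geqslant4$. For $j\geqslant6$,
\begin{equation}\label{eq:A}
\mathsf G_j(t)=j\,t^{2j-1}+j\left((j-2)^2-2^{j-2}\right)t^{2j}+O(t^{2j+1}).
\end{equation}
In particular, the following hold.
\begin{enumerate}
\item For $e\geqslant13$, the polynomial $k\mapsto\Coef_{t^e}\log\mathsf F_k$ has degree exactly $\lceil e/2\rceil$.
\item For $e\geqslant11$, formula \eqref{eq:FG} gives $\mathsf Y_e$ in terms of the numbers $y^j_{j+e'+1}$ with $j\leqslant(e-1)/2$ and $e'\leqslant e$.
\item For $d\geqslant17$, formulas \eqref{eq:py} and \eqref{eq:FG} give $p^n_d$, for all $n$, in terms of the numbers $p^j_{d'}$ with $j\leqslant(d-2)/3$ and $d'\leqslant d$.
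\end{enumerate}
\end{thm}

Theorem~\ref{thm:A} implies \eqref{eq:GMMR}, see Remark~\ref{rmk:recover}.

\subsubsection{Prescribed axes}
Slightly finer data lower the dimension further. For $\ba\in\BZ_{>0}^j$ put $|\ba|=\sum a_i$ and
\[
\mathsf A_\ba(t)=\sum_\lambda t^{|\lambda|-1-|\ba|},\qquad
\mathsf R_\ba(t)=\prod_{S\subset[j]}\mathsf A_{\ba|_S}(t)^{(-1)^{j-|S|}},
\]
where $\lambda$ runs over the partitions in $\BN^j$ with exactly $a_i$ nonzero points on the $i$-th axis, for each $i$, and $\mathsf A_\varnothing=1$.

\begin{thm}\label{thm:B}
For all $j\geqslant2$ and $\ba\in\BZ^j_{>0}$,
\[
\mathsf R_\ba(t)=1+\binom j2(2j-3)^{j-4}\,t^{3j-5}+O(t^{3j-4}).
\]
Hence the polynomial $n\mapsto p^n_d$ is obtained, in $\exp(O(\sqrt d))$ arithmetic operations, from the numbers of partitions with prescribed axes, of size at most $d$, in dimension at most $\lceil d/4\rceil$.
\end{thm}

The explicit formula is \eqref{eq:axes}. For $d=32$, the bounds coming from \cite{Gov} and \cite{GMMR} are $15$ and $13$, while Theorems~\ref{thm:A} and~\ref{thm:B} give $10$ and $8$.

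\subsubsection{Socle in arbitrary degree}
The introduction of \cite{GMMR} asks for a reduction to partitions with socle in degree at least $s$, and leaves every $s\geqslant4$ open. Call a nonempty partition $\mu$ \emph{$s$-primitive} if its socle lies in degree at least $s$ and the poset $\mu_{\geqslant s-1}$ is connected. Write $\phi_\mu(t)$ for the series attached to this finite poset in Section~\ref{sec:log}.

\begin{thm}\label{thm:C}
For all $s\geqslant2$ and $n\geqslant1$,
\begin{equation}\label{eq:C}
\sum_{d\geqslant1}p^n_dt^d=\sum_\nu t^{|\nu|}(1+t)^{u(\nu)}\exp\Biggl(\sum_{\substack{\mu\ s\text{-primitive}\\ \mu_{\leqslant s-2}\subset\nu}}\phi_\mu(t)\Biggr).
\end{equation}
Here all partitions lie in $\BN^n$, the outer sum is over the nonempty $\nu$ with no box of degree above $s-2$, and $u(\nu)$ is the number of boxes of degree $s-1$ that can be added to $\nu$. For $d\geqslant9$, the coefficient of $t^d$ involves only those $\mu$ of size at most $d$ and embedding dimension at most $d/s$. For each $j\geqslant2$ there is an $s$-primitive partition of embedding dimension $j$ and size $sj$.
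\end{thm}

The second main result of \cite{GMMR} concerns partitions with no socle in degree $1$. We extend it to every socle degree in Corollary~\ref{cor:defect}.

\subsection{Letting the number of boxes grow}
All these formulas need more initial data as $e$ increases. The next result needs none. Let $\theta=0.5828\ldots$ be the positive root of $1-\theta=\exp(-3\theta/2)$, and set
\[
\kappa=\left(\frac{8}{81\,\theta(1-\theta)^2}\right)^{1/3}=0.991\ldots
\]

\begin{thm}\label{thm:D}
Let $k\to\infty$.
\begin{enumerate}
\item For every $\varepsilon>0$, uniformly for $1\leqslant e\leqslant(\kappa-\varepsilon)k^{4/3}\log k$,
\begin{equation}\label{eq:D}
y^k_{k+e+1}\sim\binom{\binom{k+1}2}{e}\exp\left(\frac{8e^3}{k^4}+\frac{8e^4}{3k^5}\right).
\end{equation}
\item The constant $\kappa$ is optimal. If $e\sim\gamma k^{4/3}\log k$ with $\gamma>\kappa$, the left-hand side of \eqref{eq:D} exceeds the right-hand side by a factor at least $\exp(ce)$, where $c=c(\gamma)>0$.
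\item If $e=k^{\alpha+o(1)}$ with $\alpha>0$, and $r=\max(2,\lceil\alpha\rceil)$, then
\[
\log y^k_{k+e+1}\sim\max\left(r-\alpha,\frac\alpha r\right)e\log k .
\]
For $\alpha>1$ the same holds for $\log p^k_{k+e+1}$.
\end{enumerate}
\end{thm}

The last assertion complements a theorem of Oganesyan \cite[Thm.~2]{Og}, which gives the asymptotics of $\log p^n_d$ when $n\geqslant d^{1-o(1)}$.

\subsection{MacMahon's discrepancy}
MacMahon's conjectured values $\pi^n_d$ for $p^n_d$, and their refinements $\overline y^k_d$, are defined by
\[
\sum_{d\geqslant0}\pi^n_dt^d=\prod_{m>0}(1-t^m)^{-\binom{m+n-3}{m-1}},\qquad \pi^n_d=\sum_k\binom nk\overline y^k_d .
\]
The question whether $\overline y^k_d\geqslant y^k_d$ goes back to \cite{ABMM}. It cannot always hold, since $p^n_d>\pi^n_d$ for fixed $n\geqslant8$ and large $d$ \cite{DPSTT,Yel}. An analogue of \eqref{eq:GMMR} for $\overline y$ is conjectured in \cite[Conj.~6.2]{GMMR}, and it implies the inequality when $d-k$ is fixed and $d$ is large \cite[Prop.~6.5]{GMMR}. We prove the conjecture, after correcting one index, and locate the first failure of the inequality.

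\begin{thm}\label{thm:E}
\begin{enumerate}
\item All $\overline y^k_d$ are nonnegative. For $e\geqslant1$ there is $\overline{\mathsf y}_e\in\BZ[t]$, of degree at most $\binom{e+4}2-7-e$, with
\[
\sum_{k\geqslant1}\overline y^k_{k+e+1}t^{k-1}=\frac{\overline{\mathsf y}_e(t)}{\prod_{i=1}^{e+1}\prod_{j=1}^i(1-jt)} .
\]
\item Fix $\varepsilon>0$, let $k$ be large and put $d=k+e+1$. Then $\overline y^k_d>y^k_d$ for $1\leqslant e\leqslant(1-\varepsilon)k\log k$, whereas $p^k_d\geqslant y^k_d>\pi^k_d\geqslant\overline y^k_d$ for $e=\lfloor k\log k\rfloor$.
\end{enumerate}
\end{thm}

In the conjecture as printed the outer product stops at $i=e$. That version fails for $e=1$, where $\overline y^k_{k+2}=2^{k-1}+k-1$.

\subsection{Methods and limitations}
Govindarajan \cite{Gov} splits a partition into pieces lying in disjoint sets of variables. Our pieces may share variables, and are glued only along higher boxes. They therefore interact, and we handle this with the cluster expansion of statistical mechanics (see \cite{SS}). Growing a piece one face at a time is a standard device for simplicial complexes, as in \cite{Kahle}. In Section~\ref{sec:asym}, the splitting of variables by degree and the planted clique are borrowed from work on upper tails of triangle counts \cite{Cha,HMS}.

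The orders of vanishing in Theorems~\ref{thm:A} and~\ref{thm:B} are exact, but this does not rule out other formulas that use fewer dimensions. For $s\geqslant4$ we do not evaluate the outer sum in \eqref{eq:C}; for $s=4$ it runs over graphs with loops. So Theorem~\ref{thm:C} does not supersede the first two theorems. We have not computed new values of $p^n_d$.

\section{Background and notation}
\subsection{Conventions}
We write $\BN=\BZ_{\geqslant0}$, $[k]=\{1,\ldots,k\}$ and $(a)_m=a(a-1)\cdots(a-m+1)$. Logarithms are natural. The letter $e$ always denotes an integer.

\subsection{Partitions and monomials}
We identify the points of $\BN^n$, also called boxes, with the monomials in $x_1,\ldots,x_n$, ordered by divisibility. Letters $x,y,z$ stand for distinct variables unless otherwise stated. A partition $\lambda$ is a finite lower set of monomials. Subscripts as in $\lambda_{=i}$ or $\lambda_{\geqslant i}$ select the elements of the indicated degrees. The \emph{embedding dimension} of $\lambda$ is $|\lambda_{=1}|$, and its \emph{socle} $\Soc(\lambda)$ is the set of its maximal elements. As in \cite{GMMR}, $S^\perp$ is the set of all divisors of elements of $S$. Monomials of degree $2$ and $3$ are \emph{quadrics} and \emph{cubics}.

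\subsection{Logarithms of lower set series}\label{sec:log}
Let $P$ be a poset with finitely many lower sets of each finite size. Take a variable $w_b$ for each $b\in P$ and set
\[
Z_P(\boldsymbol w)=\sum_I\prod_{b\in I}w_b,
\]
where $I$ runs over the finite lower sets, including the empty one. Setting every $w_b=t$ gives $Z_P(t)$. A poset is \emph{connected} if it is nonempty and its comparability graph is connected. For a finite connected poset $T$, let $\phi_T(t)$ be the sum of the terms of $\log Z_T(\boldsymbol w)$ that involve every variable, evaluated at $w_b=t$.

\begin{lemma}\label{lem:log}
We have $\phi_T(t)=t^{|T|}+O(t^{|T|+1})$, and
\[
\log Z_P(t)=\sum_T\phi_T(t),
\]
where $T$ runs over the finite connected lower sets of $P$.
\end{lemma}

\begin{proof}
Fix a finite nonempty $T\subset P$ and consider the terms of $\log Z_P(\boldsymbol w)$ whose set of variables is exactly $T$. They are unchanged by setting $w_b=0$ for $b\notin T$. This turns $Z_P$ into $Z_{T^\circ}$, where $T^\circ$ is the largest lower set of $P$ inside $T$. So there are no such terms unless $T=T^\circ$. If the lower set $T$ is disconnected, then $Z_T$ is the product of the series of its components, and again there are none. This proves the second formula.

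The coefficient of $\prod_{b\in T}w_b$ in $(Z_T-1)^l$ counts the ways of writing $T$ as an ordered disjoint union of $l$ nonempty lower sets. For connected $T$ it is $1$ if $l=1$ and $0$ otherwise. This proves the first formula.
\end{proof}

\section{Generating functions of partitions}
\subsection{Clusters}
Let $P_k$ be the poset of monomials of degree at least $2$ in $k$ variables, so that $\mathsf F_k=Z_{P_k}(t)$. A \emph{cluster} is a finite connected lower set of $P_k$. Two families will be extremal.
\begin{itemize}
\item The \emph{star} with centre $x$ and leaves $y_1,\ldots,y_{j-1}$ consists of $x^2$ and all $xy_i$, $x^2y_i$.
\item A \emph{$2$-tree} is obtained from one squarefree quadric by repeatedly choosing a quadric $xy$ already present and a new variable $z$, and adding $xz,yz,xyz$.
\end{itemize}
The latter are the sets of edges and triangles of the $2$-trees of graph theory. On $j\geqslant2$ labelled vertices there are $\binom j2(2j-3)^{j-4}$ of them \cite{BP}.

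\begin{lemma}\label{lem:cluster}
Let $T$ be a cluster involving exactly $j$ variables. Then $T_{\leqslant3}$ is a cluster, and the following hold.
\begin{enumerate}
\item If $T$ contains no square $x^2$, then $|T|\geqslant3j-5$, with equality exactly for $2$-trees.
\item If $T$ contains a square, then $|T|\geqslant2j-1$, with equality exactly for stars. In this case $|T|=2j$ if and only if $T$ arises from a star with centre $x$ by adding either $x^3$, or $xz,yz,xyz$ with $y$ a leaf and $z$ a new variable.
\end{enumerate}
\end{lemma}

\begin{proof}
Two quadrics dividing a monomial $u$ are joined by a path of quadrics and cubics dividing $u$, obtained by exchanging one factor at a time. Hence $T_{\leqslant3}$ is connected.

We can therefore grow $T$ from any one of its quadrics. First add the cubics one at a time, each together with its missing quadratic divisors, in such an order that each cubic is a multiple of a quadric already present. Then add the remaining elements one at a time. Every step is of one of three kinds:
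\begin{itemize}
\item[(a)] it adds $x^2z,xz$, where $x^2$ is present and $z$ is a new variable;
\item[(b)] it adds $xyz,xz,yz$, where $xy$ is present and $z$ is a new variable;
\item[(c)] it adds no variable, and at least one element of degree at least $3$.
\end{itemize}
Without squares there are no steps (a) and exactly $j-2$ steps (b). This gives (1).

If $x^2\in T$, start from $x^2$. There are $j-1$ steps of kinds (a) and (b), so $|T|\geqslant2j-1$. Suppose $|T|\leqslant2j$. Then at most one step is not of kind (a), and if it is of kind (c) it adds a single element. No step creates a square, so all steps (a) use $x^2$. If there is no other step, $T$ is a star. A step (b) gives the second configuration in (2). After a step (c), $T$ is a star together with one monomial, all of whose quadratic divisors are multiples of $x$. This monomial is $x^a$ or $x^ay$ with $a\geqslant3$, and as $T$ is a lower set it is $x^3$. The converse statements are clear.
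\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Apply Lemma~\ref{lem:log} to $P_k$ and group the clusters by their sets of variables. Binomial inversion gives
\[
\mathsf G_j=\sum_T\phi_T,
\]
summed over the clusters involving exactly $x_1,\ldots,x_j$. By Lemma~\ref{lem:cluster} this vanishes to order at least $\min(2j-1,3j-5)$, which proves the first assertion.

Let $j\geqslant6$, so that $3j-5>2j$. Modulo $t^{2j+1}$, only the $j$ stars and the $j+j(j-1)(j-2)$ clusters of size $2j$ contribute. For a star $\Sigma$, attach variables $w,u_i,v_i$ to $x^2,xy_i,x^2y_i$. Then
\[
Z_\Sigma=\Biggl(1+w\prod_{i=1}^{j-1}\Bigl(1+\frac{u_iv_i}{1+u_i}\Bigr)\Biggr)\prod_{i=1}^{j-1}(1+u_i).
\]
Expanding the logarithm and keeping the terms that involve every variable yields
\begin{align*}
\phi_\Sigma&=\sum_{l\geqslant1}\frac{(-1)^{l-1}}l\,t^l\Biggl(\Bigl(1+\frac{t^2}{1+t}\Bigr)^l-1\Biggr)^{j-1}\\
&=t^{2j-1}-(j-1+2^{j-2})\,t^{2j}+O(t^{2j+1}).
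\end{align*}
Since $1+(j-1)(j-2)-(j-1)=(j-2)^2$, we obtain \eqref{eq:A}.

Item (1) follows because $(j-2)^2\neq2^{j-2}$ for $j\geqslant7$. For (2), each $\mathsf G_j$ is needed only modulo $t^{e+1}$. If $j>(e-1)/2$, then $j\geqslant6$ and \eqref{eq:A} provides it. The other $\mathsf G_j$ are computed from their definition. For (3), write
\[
p^n_d=\Coef_{t^{d-1}}\sum_k\binom nkt^k\exp\sum_{j=1}^k\binom kj\mathsf G_j .
\]
Here $\mathsf G_j$ is needed only modulo $t^{d-j}$. If $j>(d-2)/3$, then $j\geqslant6$ and $d-j\leqslant2j+1$, so \eqref{eq:A} provides it. Otherwise its definition involves only the $y^i_{d'}$ with $i\leqslant j$ and $d'\leqslant d$, and these are found from the $p^i_{d'}$ by inverting \eqref{eq:py}.\qed

\begin{remark}\label{rmk:recover}
By Theorem~\ref{thm:A}, $\Coef_{t^e}\log\mathsf F_k$ is a polynomial in $k$ of degree at most $2e$ which vanishes at $k=0$. Exponentiating, the same holds for $y^k_{k+e+1}$ when $e\geqslant1$. This is equivalent to \eqref{eq:GMMR}.
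\end{remark}

\begin{example}
The formulas of Euler and MacMahon give
\begin{align*}
\mathsf F_2&=1+3t+5t^2+9t^3+13t^4+20t^5+28t^6+40t^7+\cdots,\\
\mathsf F_3&=1+6t+18t^2+44t^3+97t^4+195t^5+377t^6+694t^7+\cdots.
\end{align*}
On four variables there are $4$ stars and $6$ labelled $2$-trees, so $\mathsf G_4=10t^7+O(t^8)$. Hence, modulo $t^8$,
\begin{multline*}
\log\mathsf F_k\equiv-k\log(1-t)+\binom k2\Bigl(t-\tfrac12t^2+\tfrac73t^3-\tfrac94t^4+\tfrac{26}5t^5-\tfrac{37}6t^6+\tfrac{85}7t^7\Bigr)\\
+\binom k3(t^4+3t^6-4t^7)+10\binom k4t^7 .
\end{multline*}
Thus $\mathsf Y_1,\ldots,\mathsf Y_7$ follow from the dimensions $k\leqslant3$, whereas \eqref{eq:GMMR} uses $k\leqslant14$. For instance $y^5_{12}=23860$ and $y^6_{12}=35115$, in agreement with the table in \cite{Gov}.
\end{example}

\subsection{Proof of Theorem~\ref{thm:B}}
Let $P_\ba$ be the poset of divisors of $x_1^{a_1}\cdots x_j^{a_j}$ involving at least two variables. Then $\mathsf A_\ba=Z_{P_\ba}(t)$. By Lemma~\ref{lem:log} and inclusion--exclusion, $\log\mathsf R_\ba=\sum_T\phi_T$, summed over the connected lower sets $T\subset P_\ba$ that involve all $j$ variables.

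Sending a monomial to the product of its distinct variables preserves the order, and maps $T$ onto the set $T'$ of its squarefree elements. So $T'$ is connected. It is a cluster without squares on the same variables. By Lemma~\ref{lem:cluster}, $|T|\geqslant|T'|\geqslant3j-5$, and $|T|=3j-5$ exactly when $T$ is a $2$-tree. This proves the expansion.

Inclusion--exclusion also gives $\mathsf A_\ba=\prod_S\mathsf R_{\ba|_S}$, and the factors with $|S|\leqslant1$ equal $1$. Therefore
\begin{equation}\label{eq:axes}
p^n_d=\Coef_{t^{d-1}}\sum_{k}\binom nk\sum_{\ba\in\BZ^k_{>0}}t^{|\ba|}\prod_{S\subset[k],\ |S|\geqslant2}\mathsf R_{\ba|_S}(t).
\end{equation}
A factor $\mathsf R_\bb$ with $\bb\in\BZ^j_{>0}$ is needed only modulo $t^{d-|\bb|}$. To this precision it depends only on partitions of size at most $d$. If $j>\lceil d/4\rceil$, then $d-|\bb|\leqslant d-j\leqslant3j-4$, and the expansion provides it.

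Finally, $\mathsf A_\ba$ and $\mathsf R_\ba$ are symmetric in the entries of $\ba$. After collecting equal terms, the sum over $\ba$, the products in \eqref{eq:axes} and those defining the $\mathsf R_\bb$ are all indexed by ordinary partitions of integers less than $d$. There are $\exp(O(\sqrt d))$ of these.\qed

\section{Reduction to socle in degree \texorpdfstring{$\geqslant s$}{at least s}}
\subsection{A lower bound for the size}
\begin{lemma}\label{lem:size}
Let $s\geqslant2$. Let $\mu$ be a partition of embedding dimension $j$ such that $\Soc(\mu)\subset\mu_{\geqslant s}$ and $\mu_{\geqslant1}$ is connected. Then $|\mu|\geqslant sj$, unless $s=3$ and $\Soc(\mu)$ consists of squarefree cubics, in which case $|\mu|\geqslant3j-1$.
\end{lemma}

\begin{proof}
Let $w$ be a monomial of degree $b$ involving $l\geqslant1$ variables. Its number of divisors satisfies $\dv(w)\geqslant2^{l-1}(b-l+2)$. For $l=1,2,3$ this bound is $b+1$, $2b$, $4b-4$. For $l\geqslant4$ it is at least $lb$, since $2^l\geqslant l^2$ and $2^{l-1}\geqslant l$. So $\dv(w)\geqslant lb$, except that $\dv(xyz)=8$. It follows that
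\begin{equation}\label{eq:div}
2(\dv(w)-1)\geqslant l(b+1).
\end{equation}
Indeed, this is immediate for $l=1$ and for $w=xyz$, and otherwise it follows from $l(b-1)\geqslant2$.

Starting from any socle element, order $\Soc(\mu)$ so that each later monomial shares a variable with an earlier one. Write a later monomial as $uw$, where $u$ has degree $a\geqslant1$ in the old variables and $w$ has degree $b$ in $l$ new ones. If $l\geqslant1$, the number of its divisors that involve a new variable is at least
\[
(a+1)(\dv(w)-1)\geqslant l(b+1)+(a-1)l=l(a+b)\geqslant sl,
\]
by \eqref{eq:div} and $\dv(w)-1\geqslant l$. The first monomial also has at least $s$ divisors per variable, except that it has one too few when $s=3$ and it is a squarefree cubic.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
Fix $\nu$. Let $P_\nu$ be the poset of monomials of degree at least $s-1$ whose divisors of degree at most $s-2$ all lie in $\nu$. The map $\lambda\mapsto\lambda_{\geqslant s-1}$ is a bijection from the partitions with $\lambda_{\leqslant s-2}=\nu$ to the finite lower sets of $P_\nu$. So the left-hand side of \eqref{eq:C} equals $\sum_\nu t^{|\nu|}Z_{P_\nu}(t)$, and we apply Lemma~\ref{lem:log}.

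There are $u(\nu)$ lower sets with one element, each with $\phi_T=\log(1+t)$. In any other connected lower set $T$, no monomial of degree $s-1$ is maximal, because it would be isolated. Hence $T\mapsto T^\perp$ is a bijection from these $T$ to the $s$-primitive $\mu$ with $\mu_{\leqslant s-2}\subset\nu$. Its inverse is $\mu\mapsto\mu_{\geqslant s-1}$. This proves \eqref{eq:C}.

A partition $\mu$ affects the coefficient of $t^d$ only if $d\geqslant|\nu|+|\mu_{\geqslant s-1}|\geqslant|\mu|$. Let $j$ be its embedding dimension. Every element of $\mu_{\geqslant1}$ lies below an element of $\mu_{\geqslant s-1}$, so $\mu_{\geqslant1}$ is connected. For $s\neq3$, Lemma~\ref{lem:size} gives $sj\leqslant d$. For $s=3$ and $j\geqslant4$, Lemma~\ref{lem:cluster} gives $|\mu|\geqslant1+j+(2j-1)=3j$. For $s=3$ and $j\leqslant3$ we use $d\geqslant9$. Finally, $\{x^{s-1}y_1,\ldots,x^{s-1}y_{j-1}\}^\perp$ is $s$-primitive of size $sj$.\qed

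\subsection{Partitions of nearly minimal size}
Set
\[
(\ell,b,\sigma)=\begin{cases}(2,3,2)&\text{if }s=2,\\(3,7,6)&\text{if }s=3,\\(2,2s-1,1)&\text{if }s\geqslant4.\end{cases}
\]
The \emph{defect} of a nonempty partition $\lambda$ of embedding dimension $k$ is $\ell(|\lambda|-1)-bk$. Let $c_s(k,\delta)$ count the partitions in $\BN^k$ of embedding dimension $k$ and defect $\delta$ with no socle in degrees $1,\ldots,s-1$. As $b$ and $\ell$ are coprime, $\delta$ determines the residue $k_0\in\{0,\ldots,\ell-1\}$ of $k$ modulo $\ell$.

\begin{corollary}\label{cor:defect}
We have $c_s(k,\delta)=0$ for $\delta<0$. For $\delta\geqslant0$ and all $m\geqslant0$,
\[
c_s(k_0+\ell m,\delta)=\frac{(k_0+\ell m)!}{m!\,\sigma^m}\,Q_{s,\delta}(m),
\]
where $Q_{s,\delta}$ is a polynomial of degree exactly $\lfloor3\delta/2\rfloor$ if $s\neq3$, and $\lfloor2\delta/3\rfloor$ if $s=3$.
\end{corollary}

The case $s=2$ describes the coefficients of the series in \cite[Thm.~3.7]{GMMR}, and comes from \cite[Sec.~2.6]{Gov}. The case $s=3$, $\delta=0$ is \cite[Prop.~5.1]{GMMR}.

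\begin{proof}
The components of $\lambda_{\geqslant1}$ use disjoint sets of variables. Adjoining $1$ makes each of them a partition, and their defects add up to that of $\lambda$. Consider one such partition $\mu$, with $j$ variables and defect $\delta'$. If $j=2$, its socle contains some $x^py^q$ with $p,q\geqslant1$, which has $2(p+q)+(p-1)(q-1)$ divisors. So in that case $|\mu|\geqslant2s$, with equality only for $\{x^{s-1}y\}^\perp$.

Let $s\neq3$. Lemma~\ref{lem:size} gives $\delta'\geqslant j-2$, and $\delta'\geqslant1$ if $j=1$. So $\delta'\geqslant0$, with equality only for $\{x^{s-1}y\}^\perp$. Otherwise $j\leqslant3\delta'$, and $\{x^{s-1}y,x^{s-1}z\}^\perp$ has $(j,\delta')=(3,1)$.

Let $s=3$. Then $\delta'\geqslant2$ for $j=1$, $\delta'\geqslant1$ for $j=2$, and $\delta'\geqslant2j-6$ by Lemma~\ref{lem:size}. For $j=3$ the defect is divisible by $3$, and by the same lemma it vanishes only for $\{xyz\}^\perp$. In all other cases $j\leqslant2\delta'$, and $\{x^2y\}^\perp$ has $(j,\delta')=(2,1)$.

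Let $n_i$ be the number of partitions counted by $c_s(k_0+\ell i,\delta)$ with no component of defect zero. We have shown that the largest $i$ with $n_i\neq0$ satisfies $k_0+\ell i=3\delta$ if $s\neq3$, and $k_0+\ell i=2\delta$ if $s=3$. There are $(\ell r)!/(r!\,\sigma^r)$ ways to cover $\ell r$ variables by components of defect zero. So the formula holds with
\[
Q_{s,\delta}(m)=\sum_i\frac{n_i\,\sigma^i}{(k_0+\ell i)!}\,(m)_i.\qedhere
\]
\end{proof}

\section{Asymptotic count of partitions}\label{sec:asym}
From now on $L=\log k$, and $N=\binom{k+1}2$ is the number of quadrics.

\subsection{Adding one degree at a time}
For a set $H$ of monomials of degree $i$, let $U(H)$ be the number of monomials of degree $i+1$ whose divisors of degree $i$ all lie in $H$.

\begin{lemma}\label{lem:LW}
If $|H|=h$ and $i\geqslant1$, then $U(H)\leqslant h^{1+1/i}$. For $i=2$ we also have $U(H)\leqslant\frac{\sqrt2}3h^{3/2}+2h$.
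\end{lemma}

\begin{proof}
The Loomis--Whitney inequality \cite{LW} says that, for finite $X\subset\BZ^{i+1}$, the number $|X|^i$ is at most the product of the sizes of the $i+1$ projections of $X$ that forget one coordinate. Writing monomials as weakly increasing tuples of indices gives the first bound. For the second, let $X$ consist of all six orderings of each squarefree cubic counted by $U(H)$. Then $|X|^2\leqslant(2h)^3$. Every other cubic is $x\cdot xy$ with $xy\in H$, possibly with $y=x$, and there are at most $2h$ of these.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $r\geqslant1$ and $\tau>0$ satisfy $\eta:=2\tau e^{1/r}\leqslant\log2$. Fix a set $H$ of monomials of degree $r$. Then
\[
\sum\tau^{|\lambda_{>r}|}\leqslant\exp(\eta|H|)\leqslant2^{|H|},
\]
where the sum is over the distinct sets $\lambda_{>r}$ coming from partitions with $\lambda_{=r}=H$ and $|\lambda_{\geqslant r}|\leqslant e$.
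\end{lemma}

\begin{proof}
We prove the bound, with the same $\eta$, for a layer $H$ in any degree $i\geqslant r$ of such a partition. We use descending induction on $i$, starting from $i=r+e$, where the layer is empty. By Lemma~\ref{lem:LW}, the next layer $H'$ is a subset of a set of at most $e^{1/r}|H|$ monomials. So the sum is at most
\[
\sum_{H'}(2\tau)^{|H'|}\leqslant(1+2\tau)^{e^{1/r}|H|}\leqslant\exp(\eta|H|).\qedhere
\]
\end{proof}

In the next two subsections, $1\leqslant e\leqslant k^{4/3}L$, all estimates are uniform in $e$, and all partitions are among those counted by $y^k_{k+e+1}$. Set
\[
\tau=\frac e{N-e}=O(k^{-2/3}L),\qquad \Lambda=k(k-1)\tau^3+\binom k3\tau^4,\qquad M=\frac{k^{4/3}}L .
\]
Lemma~\ref{lem:tail} applies with $r=3$ and $\eta=o(1)$. Since $\Lambda\leqslant k^{1/3+o(1)}$ and $\tau=2ek^{-2}(1+O(k^{-2/3}L))$, we have
\begin{equation}\label{eq:Lambda}
\Lambda=\frac{8e^3}{k^4}+\frac{8e^4}{3k^5}+o(1).
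\end{equation}

\subsection{Partitions with few cubics}
\begin{prop}\label{prop:few}
The number of partitions with at most $M$ cubics is $\binom Ne\exp(\Lambda+o(1))$.
\end{prop}

\begin{proof}
As in \cite[Prop.~4.6]{GMMR}, group the partitions $\lambda$ according to the lower set $I\subset P_k$ generated by $\lambda_{\geqslant3}$. Suppose $I$ has $q$ quadrics and $m$ other elements, with $q+m\leqslant e$. The rest of $\lambda_{\geqslant2}$ is an arbitrary set of further quadrics. So the number of $\lambda$ giving $I$, divided by $\binom Ne$, is
\begin{equation}\label{eq:fibre}
\binom{N-q}{e-q-m}\Big/\binom Ne=\frac{(e)_{q+m}}{(N)_q\,(N-e+m)_m}\leqslant\tau^{|I|}.
\end{equation}
We call $\tau^{|I|}$ the weight of $I$.

\smallskip
\noindent\underline{Step I.} Decompose $I$ into its components. The total weight of the sets $I$ is at most $\exp\sum_T\tau^{|T|}$, where $T$ runs over the clusters with $|T|\leqslant e$ that have between $1$ and $M$ cubics. Call a cluster \emph{basic} if it is generated by one cubic $x^2y$ or $xyz$. The basic clusters have total weight $\Lambda$. For the upper bound we show that the others have total weight $o(1)$. By Lemma~\ref{lem:tail}, the clusters with a given $T_{\leqslant3}$ containing $h$ cubics have total weight at most $2^h\tau^{|T_{\leqslant3}|}$.

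Suppose that $T$ is not basic and involves $j\leqslant4$ variables. No quartic can be added to a basic cluster, so $T_{\leqslant3}$ is not basic either. By Lemma~\ref{lem:cluster}, $|T_{\leqslant3}|\geqslant2,4,5,7$ for $j=1,2,3,4$. Up to relabelling there are finitely many possibilities for $T_{\leqslant3}$. The total weight is therefore
\[
O(k\tau^2+k^2\tau^4+k^3\tau^5+k^4\tau^7)=o(1).
\]

\noindent\underline{Step II.} Suppose that $T$ involves at least five variables. Explore $T_{\leqslant3}$ from one of its quadrics, breaking all ties by a fixed order on monomials. Process the quadrics in order of discovery. For each, run through the cubics of $T$ that it divides. Whenever such a cubic has an undiscovered quadratic divisor, \emph{record} the cubic and discover its quadratic divisors. All $q$ quadrics of $T$ are eventually discovered. If $l$ cubics are recorded, then $l\geqslant3$ and $q\leqslant\min(2l+1,3M)$.

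The choices for the initial quadric and the first recorded cubic have total weight at most $3\Lambda$. Each later record is specified by a variable and by the position of the quadric being processed, and it adds at least two elements. The positions form a weakly increasing sequence of length $l-1$ in $[2l+1]$, and there are at most $8^l$ such sequences.

By Lemma~\ref{lem:LW}, the unrecorded cubics lie in a set of size at most $q^{3/2}$ determined by the records. Together with the elements of higher degree they contribute a factor at most
\[
2^l(1+2\tau)^{q^{3/2}}\leqslant2^l\exp\bigl(2\tau\sqrt{3M}\,(2l+1)\bigr)=\exp\bigl(O(l\sqrt L)\bigr).
\]
As $k\tau^2\leqslant k^{-1/3+o(1)}$, the total weight is at most
\[
\sum_{l\geqslant3}3\Lambda\,8^l(k\tau^2)^{l-1}\exp\bigl(O(l\sqrt L)\bigr)\leqslant k^{2/3}\sum_{l\geqslant3}\bigl(k^{-1/3+o(1)}\bigr)^l=o(1).
\]

\noindent\underline{Step III.} We prove the lower bound. If $e<\sqrt k$, then $\Lambda=o(1)$ and $I=\varnothing$ suffices. Otherwise put $m_0=2\Lambda+L\leqslant M$. Since $\Lambda^2/e=O(e^5k^{-8}+e^7k^{-10})$, each of $m_0^2/e$, $m_0^2/k$ and $m_0\tau$ tends to $0$. Let $I$ be a disjoint union of $m\leqslant m_0$ basic clusters. Then $|I|\leqslant4m_0$, so the ratio in \eqref{eq:fibre} is $(1-o(1))\tau^{|I|}$.

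Draw a basic cluster with probability proportional to its weight. By symmetry, it contains a given quadric with probability $O(1/k)$. So $m$ independent draws are pairwise disjoint with probability $1-o(1)$, and these sets $I$ have total weight $(1-o(1))\Lambda^m/m!$. Finally, $\sum_{m\leqslant m_0}\Lambda^m/m!\sim\exp\Lambda$, by Chebyshev's inequality for the Poisson distribution.
\end{proof}

\subsection{Partitions with many cubics}
For $0<z\leqslant1$ set
\[
\psi(z)=\frac{9\sqrt2}4\exp(-3/2)\,z^{1/2}(1-z)^{1-1/z},
\]
with $0^0=1$. The derivative of $\log\psi$ is $z^{-2}(\log(1-z)+3z/2)$. Hence
\begin{equation}\label{eq:psi}
\max\psi=\psi(\theta)=\frac{9\sqrt2}4\,\theta^{1/2}(1-\theta)=\kappa^{-3/2}.
\end{equation}
Write $e=\gamma k^{4/3}L$ and define
\[
B(m)=\binom em\left(\frac{\sqrt2}{3N}\exp(-3/2)\Bigl(\frac{9m}{4L}\Bigr)^{3/2}\right)^m .
\]
With $z=m/e$, the entropy bound $\binom em^{1/m}\leqslant z^{-1}(1-z)^{1-1/z}$ and $N\geqslant k^2/2$ give
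\begin{equation}\label{eq:B}
B(m)^{1/m}\leqslant\gamma^{3/2}\psi(m/e).
\end{equation}
By Stirling's formula, the two sides are asymptotically equal when $k,e\to\infty$ and $m\sim\theta e$.

\begin{prop}\label{prop:many}
Uniformly for $M<m\leqslant e$, the number of partitions with exactly $m$ cubics is at most $\binom NeB(m)\exp(o(m))$.
\end{prop}

\begin{proof}
Fix $m'=|\lambda_{\geqslant4}|$; there are only $\exp(o(m))$ possible values. Put $q=e-m-m'$, and let $H$ be a uniformly random set of $q$ quadrics. By Lemma~\ref{lem:tail}, the number of partitions is at most
\[
\binom Nq\frac{\BE\,U(H)^m}{m!}\,\tau^{-m'}\exp(o(m))\leqslant\binom Ne\binom em\frac{\BE\,U(H)^m}{N^m}\exp(o(m)),
\]
where we used $\binom Nq\leqslant\binom Ne(e)_m(N-e)^{-m}\tau^{m'}$. It remains to bound the moment.

Let $D=k^{2/3}L^{-5}$ and $v=\lceil2k^{2/3}L^6\rceil$. Call a variable \emph{heavy} if it divides more than $D$ elements of $H$. There are at most $2e/D\leqslant v$ heavy variables, so they lie in some set $A$ of exactly $v$ variables. A cubic $xyz$, repetitions allowed, is determined by $x$ and the quadrics $xy,xz$. Hence at most $2eD\leqslant2k^2L^{-4}$ of the cubics counted by $U(H)$ involve a variable that is not heavy. Let $X_A$ be the number of elements of $H$ whose variables lie in $A$. Lemma~\ref{lem:LW} gives
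\[
U(H)\leqslant\frac{\sqrt2}3X^{3/2}+O(k^2L^{-4}),\qquad\text{where }X=\max_{|A|=v}X_A .
\]

Put $\xi=\frac23L-15\log L$. Any $i$ given quadrics all lie in $H$ with probability at most $\tau^i$. Expanding $(1+\exp\xi)^{X_A}$ as a sum over subsets, we get
\[
\BE\exp(\xi X_A)\leqslant(1+\tau\exp\xi)^{v^2}\leqslant\exp\bigl(O(k^{4/3}L^{-2})\bigr)=\exp(o(m)).
\]
There are at most $k^v=\exp(o(m))$ sets $A$, so $\BE\exp(\xi X)\leqslant\exp(o(m))$ as well.

Let $a=3m/(2\xi)\sim9m/(4L)$. From $X\leqslant a\exp(X/a-1)$ we obtain
\[
X^{3/2}\leqslant a^{3/2}\exp(-3/2)\exp(\xi X/m).
\]
Since $a^{3/2}\geqslant k^2L^{-3}$, the error $O(k^2L^{-4})$ is negligible against the right-hand side. Therefore
\[
\BE\,U(H)^m\leqslant\left((1+o(1))\frac{\sqrt2}3\exp(-3/2)\,a^{3/2}\right)^m\BE\exp(\xi X),
\]
which gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}
(1) Let $\gamma\leqslant\kappa-\varepsilon<1$. By \eqref{eq:psi} and \eqref{eq:B}, $B(m)\leqslant(1-\varepsilon/\kappa)^{3m/2}$. So Proposition~\ref{prop:many} shows that $o\bigl(\binom Ne\bigr)$ partitions have more than $M$ cubics. Now apply Proposition~\ref{prop:few} and \eqref{eq:Lambda}.

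(2) Let $m=\lfloor\theta e\rfloor$, and choose $v$ with $a=\binom{v+1}2\sim9m/(4L)$. Take all $a$ quadrics in $x_1,\ldots,x_v$, any $m$ of the $W\sim\frac{\sqrt2}3a^{3/2}$ cubics in these variables, and any $e-a-m$ other quadrics. By the identity in \eqref{eq:fibre},
\[
y^k_{k+e+1}\Big/\binom Ne\geqslant\binom Wm\frac{(e)_{a+m}}{N^{a+m}}\geqslant\binom em\Bigl(\frac{W-m}N\Bigr)^m\Bigl(\frac{e-m-a}N\Bigr)^a .
\]
Here $m=o(W)$, and the last factor is $\exp(-(\frac23+o(1))La)=\exp(-3m/2+o(m))$. So the right-hand side equals
\[
B(m)\exp(o(m))=\bigl((\gamma/\kappa)^{3/2}+o(1)\bigr)^m .
\]
The exponential factor in \eqref{eq:D} is $\exp(o(m))$, and (2) follows.

(3) Let $\beta=\max(r-\alpha,\alpha/r)$, fix $\varepsilon>0$, and now take $\tau=k^{-\beta-\varepsilon}$. Then $\tau e^{1/r}\to0$ and $\tau k^r=o(e)$. There are $O(k^r)$ monomials of degree at most $r$. Summing over all sets of them and using Lemma~\ref{lem:tail} for the higher degrees, we get
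\[
\tau^e\,y^k_{k+e+1}\leqslant(1+2\tau)^{O(k^r)}=\exp(o(e)).
\]
This is the upper bound. For $\alpha>1$ we have $k+e+1\sim e$, and the same argument bounds $p^k_{k+e+1}\geqslant y^k_{k+e+1}$.

For the lower bound we use two constructions. If $\alpha<r$, take all monomials of degree less than $r$. Only $o(e)$ of them have degree at least $2$. Choosing the remaining boxes freely in degree $r$ gives $\exp((r-\alpha+o(1))eL)$ partitions. Next, let $v=\min(k,\lfloor(e/L)^{1/r}\rfloor)=k^{\alpha/r+o(1)}$. Take the $o(e)$ monomials of degrees $2,\ldots,r$ in $x_1,\ldots,x_v$, and choose the remaining boxes freely in degree $r+1$ in these variables. As $v^{r+1}/e=k^{\alpha/r+o(1)}$, this gives $\exp((\alpha/r+o(1))eL)$ partitions.\qed

\section{MacMahon's discrepancy}
\subsection{A combinatorial model}
Give each monomial the weight $1+\deg$. Call a nonconstant monomial \emph{simple} if its variable of least index has exponent $1$. Let $u^k_d$ be the number of multisets of simple monomials, of total weight $d$, which together involve exactly $x_1,\ldots,x_k$.

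\begin{lemma}\label{lem:model}
We have $\overline y^k_d=u^k_d+u^k_{d-1}$.
\end{lemma}

\begin{proof}
For $m\geqslant3$, dividing by the variable of least index is a bijection from the non-simple monomials of degree $m-1$ to all monomials of degree $m-2$. So in $n$ variables the number of simple monomials of weight $m$ is
\[
\binom{n+m-2}{m-1}-\binom{n+m-3}{m-2}=\binom{m+n-3}{m-1},
\]
which is MacMahon's exponent. For $m=1,2$ there are $0$ and $n$ simple monomials, while the exponents are $1$ and $n-1$. Hence MacMahon's product is $(1-t^2)/(1-t)=1+t$ times $\sum_{k,d}\binom nku^k_dt^d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:E}}
\noindent\underline{Step I.} We prove (1). Nonnegativity is Lemma~\ref{lem:model}. By definition, $\pi^n_d$ counts the multisets of arbitrary monomials in $n-1$ variables of total weight $d$. Let $w^k_d$ count those that involve exactly $x_1,\ldots,x_k$. Then $\pi^n_d=\sum_k\binom{n-1}kw^k_d$, so $w^k_d=\overline y^k_d+\overline y^{k+1}_d$. Since $\overline y^d_d=0$ for $d\geqslant1$,
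\begin{equation}\label{eq:yw}
\overline y^k_{k+e+1}=\sum_{l=0}^e(-1)^lw^{k+l}_{k+e+1}.
\end{equation}
A multiset of $i$ monomials is a matrix of exponents with $i$ rows, up to permutation of the rows, and we require all $k$ columns to be nonzero. Burnside's lemma gives
\[
w^k_{k+e+1}=\sum_{i=1}^{e+1}\frac1{i!}\sum_{\sigma\in\mathfrak S_i}\Coef_{z^{e+1-i}}\,C_\sigma(z)^k,\qquad C_\sigma(z)=\frac1z\Biggl(\prod_c\frac1{1-z^{|c|}}-1\Biggr),
\]
where $c$ runs over the cycles of $\sigma$. The constant term of $C_\sigma$ is the number $f$ of fixed points of $\sigma$. If $f\geqslant1$, the summand is $f^k$ times a polynomial in $k$ of degree at most $e+1-i\leqslant e+1-f$. If $f=0$, then $i\geqslant2$ and the summand vanishes for $k\geqslant e$.

By \eqref{eq:yw}, for $k\geqslant e$ we thus have $\overline y^k_{k+e+1}=\sum_{f=1}^{e+1}f^kQ_f(k)$, with polynomials $Q_f$ of degree at most $e+1-f$. So the series in (1) is a polynomial of degree at most $e-2$ plus a proper fraction with denominator $\prod_{f=1}^{e+1}(1-ft)^{e+2-f}$. This is the stated denominator. The numerator has degree at most $\binom{e+2}2+e-2=\binom{e+4}2-7-e$.

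\smallskip
\noindent\underline{Step II.} We prove the first claim of (2). Now write $e=\gamma kL$ with $0<\gamma\leqslant1$. Theorem~\ref{thm:D} gives $y^k_d\sim\binom Ne$, so by Stirling's formula
\begin{equation}\label{eq:logy}
\log y^k_d=e\log\frac k{2L}+\gamma(1-\log\gamma)\,kL+O(L^2).
\end{equation}

Suppose first that $1\leqslant e\leqslant k/10$. Then $y^k_d\leqslant k^{3e}$. Squarefree monomials are simple, so distributing the variables among $e+1$ monomials gives $\overline y^k_d\geqslant(e+1)^{k-e-1}\geqslant(e+1)^{k/2}$. The function $\frac k2\log(e+1)-3eL$ is concave in $e$, and is positive at $e=1$ and $e=k/10$ for large $k$. Hence $\overline y^k_d>y^k_d$.

Suppose next that $k/10\leqslant e\leqslant(1-\varepsilon)kL$. Put $i=\lfloor d/(2L)\rfloor\leqslant k$ and $c=(d-i)/k\in[1,L]$. Fix $c_1,\ldots,c_k\in\{\lfloor c\rfloor,\lceil c\rceil\}$ with sum $d-i$. Form an ordered list of $i$ squarefree monomials by placing each $x_j$ in $c_j$ of them. The total weight is $d$. The proportion of lists containing the monomial $1$ is at most $i\exp(-(d-i)/i)\leqslant k\exp(1-2L)\leqslant\frac12$. By Lemma~\ref{lem:model} and Stirling's formula,
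\[
\log\overline y^k_d\geqslant\sum_{j=1}^k\log\binom i{c_j}-\log(2\cdot i!)\geqslant(d-i)\Bigl(1+\log\frac ic\Bigr)-iL-O(k\log L).
\]
We have $i/c=\frac k{2L}(1+O(1/L))$, so $1+\log(i/c)\leqslant L$. Together with $2iL\leqslant d$, this gives
\[
\log\overline y^k_d\geqslant d\log\frac k{2L}-O(k\log L)=e\log\frac k{2L}+kL-O(k\log L).
\]
The function $\gamma(1-\log\gamma)$ increases strictly to $1$ on $(0,1]$, and $\gamma\leqslant1-\varepsilon$. Comparison with \eqref{eq:logy} yields $\overline y^k_d>y^k_d$.

\smallskip
\noindent\underline{Step III.} Let $e=\lfloor kL\rfloor$, and evaluate MacMahon's product for $n=k$ at $t=(2L-\log L)/k$. Its logarithm is
\[
\sum_{l\geqslant1}\frac{t^l}{l(1-t^l)^{k-1}}=O(t\exp(kt))=O(k).
\]
The product has nonnegative coefficients, and $-\log t=\log\frac k{2L}+\frac{\log L}{2L}+O(1/L)$. Hence
\[
\log\pi^k_d\leqslant-d\log t+O(k)=e\log\frac k{2L}+kL-\frac12k\log L+O(k).
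\]
On the other hand, \eqref{eq:logy} gives $\log y^k_d=e\log\frac k{2L}+kL+O(L^2)$. So $y^k_d>\pi^k_d$ for large $k$. Finally, $p^k_d\geqslant y^k_d$ by definition, and $\pi^k_d\geqslant\overline y^k_d$ by nonnegativity.\qed

\begin{thebibliography}{99}

\bibitem{ABMM}
A.~O.~L. Atkin, P.~Bratley, I.~G. Macdonald and J.~K.~S. McKay, \emph{Some computations for $m$-dimensional partitions}, Proc. Cambridge Philos. Soc. \textbf{63} (1967), 1097--1100.

\bibitem{Bal}
H.~S. Bal, \emph{Recursive word conditioning for higher-dimensional partitions: exact enumeration and complexity}, arXiv:2611.34737 (2026).

\bibitem{BP}
L.~W. Beineke and R.~E. Pippert, \emph{The number of labeled $k$-dimensional trees}, J. Combin. Theory \textbf{6} (1969), 200--205.

\bibitem{Cha}
S.~Chatterjee, \emph{The missing log in large deviations for triangle counts}, Random Structures Algorithms \textbf{40} (2012), 437--451.

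\bibitem{DPSTT}
F.~Dai, A.~Prymak, A.~Shadrin, V.~Temlyakov and S.~Tikhonov, \emph{On the cardinality of lower sets and universal discretization}, arXiv:2208.02113 (2022).

\bibitem{Gov}
S.~Govindarajan, \emph{Notes on higher-dimensional partitions}, J. Combin. Theory Ser. A \textbf{120} (2013), 600--622.

\bibitem{GMMR}
M.~Graffeo, S.~Monavari, R.~Moschetti and A.~T. Ricolfi, \emph{Enumeration of partitions via socle reduction}, arXiv:2501.10267 (2025).

\bibitem{HMS}
M.~Harel, F.~Mousset and W.~Samotij, \emph{Upper tails via high moments and entropic stability}, Duke Math. J. \textbf{171} (2022), 2089--2192.

\bibitem{Kahle}
M.~Kahle, \emph{Topology of random clique complexes}, Discrete Math. \textbf{309} (2009), 1658--1671.

\bibitem{LW}
L.~H. Loomis and H.~Whitney, \emph{An inequality related to the isoperimetric inequality}, Bull. Amer. Math. Soc. \textbf{55} (1949), 961--962.

\bibitem{Og}
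K.~Oganesyan, \emph{Bounds for the number of multidimensional partitions}, arXiv:2303.14397 (2023).

\bibitem{SS}
A.~D. Scott and A.~D. Sokal, \emph{The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma}, J. Stat. Phys. \textbf{118} (2005), 1151--1261.

\bibitem{Yel}
D.~Yeliussizov, \emph{Bounds on the number of higher-dimensional partitions}, arXiv:2302.04799 (2023).

\end{thebibliography}
\end{document}
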